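\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\im}{im}
\newcommand{\rKh}{\smash{\overline{\Kh}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}

\title{A sharp lower bound for the Khovanov 2-torsion of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Cheng proved that the Khovanov homology of a nontrivial knot has a $\Z/2$ summand. We bound the number of these summands from below and constrain their positions. The generators of reduced mod $2$ Khovanov homology in quantum gradings $2$ modulo $4$ can be arranged in progressions of step $(3,8)$, at most two for each summand. The resulting inequality is attained for every number of summands. It implies lower bounds in terms of the Jones polynomial and knot Floer homology.
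\end{abstract}

\vspace{15pt}

According to a conjecture of Shumakovitch \cite[Conjecture 1]{Shu}, the unknot is the only knot without $2$-torsion in its Khovanov homology. Gujral and Wang \cite[Theorem 1]{GW} showed that no proper rational tangle replacement lowers the rank of the reduced Khovanov homology of a knot without $2$-torsion. Cheng \cite[Theorem 1.1]{Che} has since proved the conjecture for knots, which subsumes their theorem. Cheng's argument shows that, in the absence of $\Z/2$ summands, reduced mod $2$ Khovanov homology vanishes in quantum gradings $2$ modulo $4$, and then appeals to knot Floer homology. Here we drop the assumption that the torsion vanishes and prove a sharp inequality that holds for all knots.

Let $\Kh(K)$ be the unreduced integral Khovanov homology of a knot $K$. Decompose each group $\Kh^{p,q}(K)$ into cyclic groups of infinite or prime power order, and let $t(K)$ be the total number of $\Z/2$ summands. Put $\F = \Z/2$ and
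\[
	r^{i,j} = \dim_\F \rKh^{i,j}(K;\F),
\]
where reduced homology is normalized so that the homology of the unknot lies in bidegree $(0,0)$. The quantum grading $j$ is then even, and we call $(i,j)$ \textit{odd} if $j/2$ is odd. A \textit{run} is a finite, possibly empty, progression of odd bidegrees
\[
	(i,j),\ (i+3,j+8),\ (i+6,j+16),\ \ldots,\ (i+3k,j+8k).
\]
It \textit{begins} at its first term and \textit{ends} at its last. An empty run is allowed to begin or end anywhere.

\begin{thm}\label{thm:main}
	Every knot $K$ satisfies
	\begin{equation}\label{eq:main}
		\sum_{(i,j)\ \mathrm{odd}} \bigl|\, r^{i,j} - r^{i+3,j+8} \,\bigr| \;\leq\; 4\,t(K).
	\end{equation}
	More precisely, one can assign two runs to each $\Z/2$ summand of each group $\Kh^{p,q}(K)$,
	\begin{itemize}[nosep]
		\item beginning at $(p,q+1)$ and $(p+2,q+5)$ if $q \equiv 1 \pmod 4$,
		\item ending at $(p-1,q-1)$ and $(p-3,q-5)$ if $q \equiv 3 \pmod 4$,
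	\end{itemize}
	so that every odd bidegree $(i,j)$ lies in exactly $r^{i,j}$ of these $2\,t(K)$ runs. For each $k \geq 0$, the torus knot $T(3,3k+1)$ has $t = k$ and gives equality in \eqref{eq:main}.
\end{thm}

Let $\ell(K)$ be the greatest number of terms in a run along which $r^{i,j}$ is nowhere zero. Each step of a run raises $j/2 - i$ by one, so $\ell(K)$ is at most the number of diagonals that support $\rKh(K;\F)$. Knot Floer homology is taken with coefficients in $\F$.

\begin{cor}\label{cor:bounds}
	Let $K$ be a knot.
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item If $S$ is a set of odd bidegrees, no two of which differ by a multiple of $(3,8)$, then $\sum_S r^{i,j} \leq 2\,t(K)$. This applies to the odd bidegrees in one homological grading, in one quantum grading, or on one diagonal.
		\item If $V_K(z) = \sum a_kz^k$ is the Jones polynomial, then $\sum_{k\ \mathrm{odd}} |a_k + a_{k+4}| \leq 4\,t(K)$.
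		\item If $K$ has genus $g \geq 1$, then
		\[
			1 \;\leq\; \dim \HFK(K,g) \;\leq \sum_{A > 0\ \mathrm{odd}} \dim \HFK(K,A) \;\leq\; \ell(K)\,t(K).
		\]
	\end{enumerate}
\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
	A run meets $S$ at most once, which gives (a). Since $a_k = \sum_i (-1)^i r^{i,2k}$, we have $a_k + a_{k+4} = \sum_i (-1)^i (r^{i,2k} - r^{i+3,2k+8})$, so (b) follows from \eqref{eq:main}.

	The first inequality in (c) is genus detection \cite{OS}. The second is immediate for odd $g$. For even $g$ it follows from the inequality $\dim\HFK(K,g) \leq \dim\HFK(K,g-1)$ of \cite[Theorem 1.1]{Top}. For the third, we use Nahm's spectral sequence from $\rKh(K;\F)$ to the knot Floer homology of the mirror of $K$. In it, the relative grading $j/2$ modulo $2$ descends to the relative Alexander grading modulo $2$ (\cite[Theorem 1.1 and Corollary 11.17]{Nah}, as stated in \cite[Proposition 2.5]{Che}). The part of $\rKh(K;\F)$ in odd bidegrees thus converges to the part of knot Floer homology in one parity of Alexander gradings. Its dimension is congruent modulo $2$ to $V_K'(1) = 0$. The even Alexander gradings have odd total dimension, by the symmetry $A \mapsto -A$ and the identity $\Delta_K(1) = 1$. The limit therefore consists of the odd Alexander gradings. Mirroring preserves the dimension in each Alexander grading, so
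	\[
		2\sum_{A > 0\ \mathrm{odd}} \dim \HFK(K,A) \;\leq \sum_{(i,j)\ \mathrm{odd}} r^{i,j} \;\leq\; 2\,\ell(K)\,t(K).
	\]
	The last step holds because each run in Theorem~\ref{thm:main} has at most $\ell(K)$ terms.
\end{proof}

Part (c) contains Cheng's theorem that $t(K) \geq 1$ for nontrivial $K$, and hence also the theorem of Gujral and Wang. The topological input to Theorem~\ref{thm:main} is Cheng's conjugation formula \cite[Proposition 2.3]{Che}, quoted below as \eqref{eq:cheng}. It concerns a module over $\F[h]/(h^2)$, and \cite{Che} applies it when this module is free. The next lemma treats an arbitrary module. The first paragraph of its proof is taken from \cite[Section 2.2]{Che}.

\begin{lem}\label{lem:runs}
	Let $N$ be a finite-dimensional $\F$-vector space graded by $\Z \times 2\Z$. Let $h$ and $d$ be commuting endomorphisms of bidegrees $(0,-2)$ and $(3,6)$ with $h^2 = d^2 = 0$, and let $\varepsilon$ be the projection onto the odd bidegrees. Write $f^{i,j}$ for the rank of $h$ on $N^{i,j}$ and $m^{i,j}$ for the dimension of $(\ker h/\im h)^{i,j}$. If $d + h\varepsilon$ is conjugate to $d$, then there are finite lists $\mathcal{A}$ and $\mathcal{B}$ of nonempty runs such that, for every odd $(i,j)$,
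	\begin{enumerate}[label=\textup{(\roman*)},nosep]
		\item exactly $f^{i,j}$ runs from the two lists together contain $(i,j)$;
		\item at most $m^{i-3,j-8}$ runs from $\mathcal{A}$ begin at $(i,j)$;
		\item at most $m^{i+3,j+6}$ runs from $\mathcal{B}$ end at $(i,j)$.
	\end{enumerate}
\end{lem}
\begin{proof}
	Both $h$ and $d$ map $\im\varepsilon$ to $\ker\varepsilon$ and $\ker\varepsilon$ to $\im\varepsilon$. Hence $d\varepsilon + \varepsilon d = d$ and $h\varepsilon h = h^2(1+\varepsilon) = 0$, so that $(d+h\varepsilon)^2 = hd$. A conjugate of $d$ has square zero, so $hd = dh = 0$.

	The rank of each of $d$ and $d + h\varepsilon$ is the sum of its ranks on $\im\varepsilon$ and on $\ker\varepsilon$. The two maps have equal rank and agree on $\ker\varepsilon$. Therefore
	\begin{equation}\label{eq:rank}
		d \text{ and } d+h \text{ have the same rank on } \im\varepsilon.
	\end{equation}
	Choose a representative $(i,j)$ of each class of odd bidegrees modulo $(3,8)$. Set $A_k = N^{i+3k,j+8k}$ and $B_k = N^{i+3k,j+8k-2}$, and form the diagram
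	\[
		\cdots \xrightarrow{\ d\ } B_k \xleftarrow{\ h\ } A_k \xrightarrow{\ d\ } B_{k+1} \xleftarrow{\ h\ } A_{k+1} \xrightarrow{\ d\ } \cdots.
	\]
	As the class varies, the spaces $A_k$ sum to $\im\varepsilon$ and the spaces $B_k$ sum to $\ker\varepsilon$. By Gabriel's classification of representations of quivers of type $A$ \cite{Gab}, each diagram is a direct sum of \textit{intervals}. An interval has a copy of $\F$ at finitely many consecutive positions, identity maps between these copies, and zero elsewhere.

	Consider an interval that occupies $a$ positions of type $A$ and $b$ positions of type $B$. On it, $d+h$ is a bidiagonal matrix of ones and has rank $\min(a,b)$. The rank of $d$ is the number of arrows labeled $d$. There are four cases.
	\[
		\begin{array}{cc|ccc}
			\text{left end} & \text{right end} & b & \text{rank of } d & \text{rank of } d+h \\ \hline
			A & A & a-1 & a-1 & a-1 \\
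			A & B & a & a & a \\
			B & B & a+1 & a & a \\
			B & A & a & a-1 & a
		\end{array}
	\]
	Summing over all intervals and using \eqref{eq:rank}, we see that the last case never occurs.

	If an interval contains an arrow labeled $h$, then the bidegrees of the sources of all such arrows in it form a nonempty run. Put this run in $\mathcal{A}$ if the left end of the interval has type $A$, and in $\mathcal{B}$ otherwise. Property (i) is then clear.

	A run in $\mathcal{A}$ that begins at the bidegree of $A_{k+1}$ comes from an interval that has left end $A_k$ and contains $B_{k+1}$. The number of such intervals is the rank of $d$ on $A_k \cap \ker h$. Because $dh = 0$, this rank is at most the dimension of $\ker h/\im h$ in the bidegree of $A_k$. This proves (ii).

	A run in $\mathcal{B}$ comes from an interval with both ends of type $B$. If the run ends at the bidegree of $A_k$, then the interval contains $A_k$ and has right end $B_{k+1}$. The number of such intervals is the rank of the map $A_k \to B_{k+1}/hA_{k+1}$ induced by $d$. Because $hd = 0$, its image lies in the part of $\ker h/\im h$ in the bidegree of $B_{k+1}$. This proves (iii).
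\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $C$ be the reduced Bar-Natan complex of $K$ over $\F[h]$, where $h$ has bidegree $(0,-2)$ and the differential $\partial$ has bidegree $(1,0)$. Up to graded homotopy equivalence, $C$ is the direct sum of one copy of $\F[h]$ and finitely many complexes $\F[h]x \to \F[h]y$ with $\partial x = h^ey$ and $e \geq 1$. The generators of these summands give a basis of $\rKh(K;\F)$. Call a summand \textit{short} if $e = 1$, and say that it lies \textit{at} the bidegree $(i,j)$ of $y$. Its other generator $x$ then has bidegree $(i-1,j-2)$. Let $n^{i,j}$ be the number of short summands at $(i,j)$.

	We first check that $\Kh^{i,j-1}(K)$ has at least $n^{i,j}$ summands $\Z/2$, by keeping track of ranks in the proof of \cite[Lemma 2.1]{Che}. Write the differential of the integral reduced Bar-Natan complex as $\partial_0 + h\partial_1$ modulo $h^2$. The map $\partial_1$ induces the first Bar-Natan differential on $\rKh(K;\F)$. This differential sends $x$ to $y$ in each short summand and kills the other generators, so its rank into bidegree $(i,j)$ is $n^{i,j}$. As shown in the cited proof, the unreduced integral Khovanov complex consists of two copies of the reduced chain group, with quantum shifts $+1$ and $-1$, and has differential
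	\[
		(c,c') \longmapsto (\partial_0c,\ \partial_0c' - 2\partial_1c).
	\]
	Modulo $2$ it splits. If $c$ is an integral lift of a mod $2$ cycle, then the Bockstein of $([c],0)$ has second component $[\partial_1c]$. The Bockstein homomorphism into bidegree $(i,j-1)$ thus has rank at least $n^{i,j}$, and its rank is the number of $\Z/2$ summands of $\Kh^{i,j-1}(K)$. It now suffices to assign runs to the short summands, with $(p,q) = (i,j-1)$. Any remaining $\Z/2$ summands receive empty runs.

	Let $R = \F[h]/(h^2)$ and $N = H(C \otimes_{\F[h]} R)$. By \cite[Proposition 2.3]{Che}, there are an $R$-linear differential $d$ of bidegree $(3,6)$ on $N$ and an $R$-linear automorphism $\mathcal{E}$ of $N$ such that
	\begin{equation}\label{eq:cheng}
		\mathcal{E}^{-1}d\,\mathcal{E} = d + h\varepsilon.
	\end{equation}
	So Lemma~\ref{lem:runs} applies. A short summand at $(i,j)$ contributes to $N$ two copies of $\F$, generated by $y$ in bidegree $(i,j)$ and $hx$ in bidegree $(i-1,j-4)$. Each generator of any other summand contributes a copy of $R$. Hence
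	\begin{equation}\label{eq:counts}
		r^{i,j} = f^{i,j} + n^{i,j} + n^{i+1,j+2}, \qquad m^{i,j} = n^{i,j} + n^{i+1,j+4}.
	\end{equation}
	By the second formula, the bounds in (ii) and (iii) are $n^{i-3,j-8} + n^{i-2,j-4}$ and $n^{i+3,j+6} + n^{i+4,j+10}$. We may therefore distribute the runs of $\mathcal{A}$ and $\mathcal{B}$ among the short summands, adding empty runs as needed, so that a short summand at $(i,j)$ receives two runs,
	\begin{itemize}[nosep]
		\item beginning at $(i+3,j+8)$ and $(i+2,j+4)$ if $j \equiv 2 \pmod 4$,
		\item ending at $(i-4,j-10)$ and $(i-3,j-6)$ if $j \equiv 0 \pmod 4$.
	\end{itemize}
	Exactly one generator of each short summand has odd bidegree. In the first case it is $y$, and we attach its bidegree $(i,j)$ to the beginning of the first run. In the second case it is $x$, and we attach its bidegree $(i-1,j-2)$ to the end of the first run. The runs now begin or end where the theorem requires. By (i) and the first formula in \eqref{eq:counts}, each odd $(i,j)$ lies in exactly $r^{i,j}$ of them.

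	The indicator function $\chi$ of a run satisfies $\sum |\chi(i,j) - \chi(i+3,j+8)| \leq 2$. On the odd bidegrees, $r^{i,j}$ is a sum of $2\,t(K)$ such functions, so the triangle inequality gives \eqref{eq:main}.

	Finally, let $K = T(3,3k+1)$. Its Khovanov homology is known \cite{Tur,CLSS}. The torsion subgroup of $\Kh(K)$ is $(\Z/2)^k$, and $\rKh(K;\F)$ has one generator in bidegree $(4k,12k)$ and one in each of the bidegrees
	\[
		(4s,\,6k+6s), \quad (4s+2,\,6k+6s+4), \quad (4s+3,\,6k+6s+6), \quad (4s+5,\,6k+6s+10)
	\]
	for $0 \leq s < k$. The bidegree $(4k,12k)$ is not odd. For each $s$, exactly two of the four listed bidegrees are odd, and all four lie on the diagonal $j/2 - i = 3k-s$. If two listed bidegrees differed by $(3,8)$, they would have indices $s$ and $s-1$, and the homological grading $i$ of the first would satisfy both $i \geq 4s$ and $i + 3 \leq 4s+1$. This is impossible, so the left side of \eqref{eq:main} is $4k$.
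\end{proof}

\begin{rem*}
	One would like to replace \eqref{eq:main} by the stronger inequality $\sum_{(i,j)\ \mathrm{odd}} r^{i,j} \leq 2\,t(K)$, which would remove the factor $\ell(K)$ from Corollary~\ref{cor:bounds}(c). Theorem~\ref{thm:main} gives this when $\ell(K) \leq 1$. We have not proved or disproved it in general, and the following example shows that it does not follow from \eqref{eq:cheng} alone.

	Let $N = \F w \oplus \F u_0 \oplus Ru_1 \oplus \cdots \oplus Ru_k$, with $w$ in bidegree $(-1,-2)$ and $u_s$ in bidegree $(3s,8s+2)$. The non-free part is that of a single short summand. Set $du_s = hu_{s+1}$ for $s < k$ and $du_k = dw = 0$. Identify $u_s$ with the monomial $z^s$, and let $P_s \in \F[z]$ be the quotient of $z^{k+1}$ on division by $(z+1)^{k+1-s}$. Then $P_s$ is monic of degree $s$, and $(z+1)P_s - P_{s+1}$ is constant. It follows that $(d+h\varepsilon)P_s = hP_{s+1}$ for $s<k$ and $(d+h\varepsilon)P_k = 0$. The $R$-linear automorphism that fixes $w$ and sends $u_s$ to $P_s$ therefore intertwines $d$ and $d + h\varepsilon$, however large $k$ is.

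	Our argument also does not address Shumakovitch's conjecture for links, or the question of whether every nontrivial knot has a short summand over $\mathbf{Q}$ \cite[Question 9.4]{KWZ}.
\end{rem*}

\begin{thebibliography}{CLSS19}

\bibitem[CLSS19]{CLSS}
A.~Chandler, A.~M. Lowrance, R.~Sazdanovi\'c, and V.~Summers, \emph{Torsion in thin regions of Khovanov homology}, arXiv:1903.05760.

\bibitem[Che26]{Che}
Z.~Cheng, \emph{Khovanov torsion detects the unknot}, arXiv:2612.46750.

\bibitem[Gab72]{Gab}
P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem[GW23]{GW}
O.~S. Gujral and J.~Wang, \emph{A minimality property for knots without Khovanov 2-torsion}, arXiv:2310.06163.

\bibitem[KWZ19]{KWZ}
A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[Nah25]{Nah}
G.~Nahm, \emph{Spectral sequences in unoriented link Floer homology}, preprint, 2025.

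\bibitem[OS04]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem[Shu14]{Shu}
A.~N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\bibitem[Top26]{Top}
\emph{On the top and next-to-top terms of knot Floer homology}, arXiv:2612.31249.

\bibitem[Tur08]{Tur}
P.~Turner, \emph{A spectral sequence for Khovanov homology with an application to $(3,q)$-torus links}, Algebr. Geom. Topol. \textbf{8} (2008), 869--884.

\end{thebibliography}

\end{document}
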